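\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A Linear Bound for the Ding--Oporowski--Sanders--Vertigan Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2000, Ding, Oporowski, Sanders and Vertigan conjectured that for all $t\ge s\ge 2$, the vertices of a graph with no $K_t$ minor can be partitioned into $t-s+1$ parts with no $K_s$ minor. The case $s=2$ is Hadwiger's Conjecture, which was recently shown to be false but true up to a constant factor. For general $s$, the known bounds in terms of $t-s$ were exponential. Our first main result is that the whole conjecture is true up to a constant factor: $2(t-s+1)$ parts suffice for all $t\ge s\ge 3$.

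We deduce this from a statement about arbitrary graphs. For every $j\ge1$, every graph has a $(2j+2)$-coloring in which each monochromatic component on at least three vertices is dominated by all branch sets of a $K_j$ model. Hence, for every connected graph $H$ on at least three vertices, a graph with no minor isomorphic to the join of $K_j$ and $H$ splits into $2j+2$ parts with no $H$ minor. In particular, Woodall's minor version of the 1971 conjecture of Chartrand, Geller and Hedetniemi also holds up to a constant factor.

Our second main result is that the conjectured bound holds asymptotically once $s$ is slightly larger than $t/2$. In that range, $t-s+O((t-s)^{2/3})$ parts suffice.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. A graph $H$ is a \emph{minor} of a graph $G$ if a copy of $H$ can be produced from $G$ by deleting vertices and edges and contracting edges. By a \emph{partition} of $G$ we mean a partition of $V(G)$, with empty parts allowed, and we identify each part with the subgraph that it induces. Further terminology is in Section~\ref{sub:not}.

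Hadwiger~\cite{Had43} conjectured in 1943 that a graph with no $K_t$ minor can be partitioned into $t-1$ parts with no $K_2$ minor. Chartrand, Geller and Hedetniemi~\cite{CGH71} proposed a two-parameter conjecture of this kind for subdivisions in 1971, and Woodall~\cite{Woodall90} formulated its analogue for minors. For complete minors the question takes the following form.

\begin{conj}[Ding, Oporowski, Sanders and Vertigan~\cite{DOSV00}]\label{c:DOSV}
For all integers $t\ge s\ge 2$, every graph with no $K_t$ minor has a partition into $t-s+1$ parts with no $K_s$ minor.
\end{conj}

See Seymour's survey~\cite{Sey16} for background. The conjecture has been approached from both ends of the range of $s$.

When $t-s=1$, it follows by taking the even and the odd layers of a breadth-first search. The next case is due to Gon\c{c}alves.

\begin{thm}[\cite{Gon11}]\label{t:Gon}
For every integer $t\ge 4$, every graph with no $K_t$ minor has a partition into three parts with no $K_{t-2}$ minor.
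\end{thm}

Iterating these results gives a partition into at most $3^{\lceil (t-s)/2\rceil}$ parts. We know of no subexponential bound in terms of $t-s$ alone in the literature.

When $s=2$, the conjecture was disproved in 2026 by OpenAI~\cite{OAI26}. On the other hand, Norin and Steiner~\cite{NS26} proved that $O(t)$ parts suffice, and Norin then found a short proof with a small constant (see also Wood~\cite{Wood26}).

\begin{thm}[\cite{Nor26}]\label{t:Norin}
For every integer $t\ge 2$, every graph with no $K_t$ minor is properly $(3t-5)$-colorable.
\end{thm}

Thus the natural form of Conjecture~\ref{c:DOSV} for all pairs $(s,t)$ asks for $O(t-s+1)$ parts. Theorem~\ref{t:Norin} answers this only when $t-s=\Omega(t)$. Our first main result answers it in all remaining cases.

\begin{thm}\label{t:main}
For all integers $t\ge s\ge 3$, every graph with no $K_t$ minor has a partition into $2(t-s+1)$ parts with no $K_s$ minor.
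\end{thm}

Our second main result replaces the factor $2$ by $1+o(1)$, as $t-s\to\infty$, on essentially the upper half of the range of $s$.

\begin{thm}\label{t:asym}
Let $t\ge s$ be positive integers with $s\ge t/2+11t^{2/3}$. Every graph with no $K_t$ minor has a partition into at most
$$t-s+1+21(t-s)^{2/3}$$
parts with no $K_s$ minor.
\end{thm}

We do not decide whether the exact bound $t-s+1$ holds for $s\ge 3$.

Theorem~\ref{t:main} comes from a structural result in which no minor is excluded. Call a set $X\subseteq V(G)$ \emph{$j$-dominated} if $G-X$ contains a $K_j$ model such that every vertex of $X$ has a neighbor in every branch set.

\begin{thm}\label{t:tech}
Let $j\ge 1$ be an integer. Every graph $G$ has a coloring with $2j+2$ colors in which every monochromatic component has at most two vertices or is $j$-dominated.
\end{thm}

We now draw several consequences. Let $K_j\vee H$ be the graph obtained from disjoint copies of $K_j$ and $H$ by adding all edges between them. If $X$ is $j$-dominated, then $K_j\vee G[X]$ is a minor of $G$. This gives our first corollary.

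\begin{cor}\label{cor:join}
Let $j\ge 0$ be an integer and let $H$ be a connected graph with at least three vertices. Every graph with no $K_j\vee H$ minor has a partition into $2j+2$ parts with no $H$ minor.
\end{cor}
\begin{proof}
The case $j=0$ is trivial. For $j\ge1$, take the color classes from Theorem~\ref{t:tech}. If one of them has an $H$ minor, then so does a monochromatic component $X$. Then $|X|\ge 3$, so $X$ is $j$-dominated and the graph has a $K_j\vee H$ minor.
\end{proof}

Theorem~\ref{t:main} is the case $H=K_s$ and $j=t-s$.

In this generality the bound is within a factor two of optimal. Indeed, for all $j$ and $d$ there is a graph with no $K_{j+2}$ minor and no partition into $j$ parts of maximum degree less than $d$; see~\cite{EKKOS15}. So at least $j+1$ parts are needed when $H=K_{1,d}$.

Our second corollary concerns Woodall's conjecture. Say that a graph has \emph{property $\mathsf P_n$} if it has no $K_{n+1}$ minor and no $K_{\lfloor n/2\rfloor+1,\lceil n/2\rceil+1}$ minor. Woodall~\cite{Woodall90} conjectured that for $m\ge n\ge 1$, every graph with property $\mathsf P_m$ has a partition into $m-n+1$ parts with property $\mathsf P_n$. Theorem~\ref{t:Norin} gives this up to a factor three for $n=1$, and we obtain all other cases up to a factor two.

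\begin{cor}\label{cor:Woodall}
For all integers $m\ge n\ge 2$, every graph with property $\mathsf P_m$ has a partition into $2(m-n+1)$ parts with property $\mathsf P_n$.
\end{cor}
\begin{proof}
Let $j:=m-n$. The partition in the proof of Corollary~\ref{cor:join} does not depend on $H$. If $H$ is one of the two graphs excluded by $\mathsf P_n$, then $K_j\vee H$ contains the corresponding graph excluded by $\mathsf P_m$.
\end{proof}

The same argument applies to the Colin de Verdi\`ere parameter $\mu$.

\begin{cor}\label{cor:mu}
For all integers $m\ge n\ge 1$, every graph $G$ with $\mu(G)\le m$ has a partition into $2(m-n+1)$ parts with $\mu\le n$.
\end{cor}
\begin{proof}
We use the following facts from~\cite{HLS99}. The parameter $\mu$ is minor-monotone, and graphs on at most two vertices have $\mu\le 1$. If $H$ has an edge, then $\mu(K_1\vee H)=\mu(H)+1$. For $n\ge1$, a graph has $\mu\le n$ whenever all its components do.

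We may assume that $j:=m-n\ge1$. Apply Theorem~\ref{t:tech}. Every monochromatic component $X$ with $|X|\ge3$ satisfies $\mu(G[X])+j\le\mu(G)\le m$, and the result follows.
\end{proof}

Our last corollary is about clustered coloring. Dujmovi\'c, Esperet, Morin and Wood~\cite{DEMW23} used graph minor structure theory to color graphs with no $K_{j,c}$ minor with $j+1$ colors and monochromatic components of bounded size. With twice as many colors we get components of size less than $c$.

\begin{cor}\label{cor:clustered}
For all integers $j\ge 1$ and $c\ge 3$, every graph with no $K_{j,c}$ minor has a coloring with $2j+2$ colors in which every monochromatic component has at most $c-1$ vertices.
\end{cor}
\begin{proof}
A $j$-dominated set of at least $c$ vertices yields a $K_{j,c}$ minor, so Theorem~\ref{t:tech} applies.
\end{proof}

\subsection{Notation}\label{sub:not}

We write $[n]:=\{1,\dots,n\}$. A set $X\subseteq V(G)$ is \emph{connected} if it is non-empty and $G[X]$ is connected. We identify components with their vertex sets. We let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. Disjoint sets $X$ and $Y$ are \emph{adjacent} if some edge joins them; in particular, the empty set is adjacent to nothing. The set $X$ \emph{dominates} $Y$ if $Y\subseteq N(X)$.

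A \emph{complete model} is a family of pairwise disjoint, pairwise adjacent connected sets, called its \emph{branch sets}. It is a \emph{$K_j$ model} if it has $j$ branch sets. A graph has a $K_j$ minor exactly when it has a $K_j$ model. Colorings are vertex colorings and need not be proper. A \emph{monochromatic component} is a component of the subgraph induced by a color class.

\section{Outline of Proof}\label{s:outline}

Both proofs color the graph gradually while keeping complete models attached to each component $C$ of the uncolored graph. This is the method of chordal partitions, used by Andreae~\cite{And86}, Reed and Seymour~\cite{RS98}, and van den Heuvel and Wood~\cite{HW18}. Each branch set holds one color, which is released when that branch set is no longer adjacent to $C$. In those arguments the model may grow as large as the Hadwiger number. To obtain a bound in terms of $j=t-s$, we must stop it at about $j$ branch sets and still be able to continue.

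For Theorem~\ref{t:tech}, we start from Norin's proof of Theorem~\ref{t:Norin}, which maintains two complete models that may overlap. That proof either colors a path, or finds a vertex adjacent to every branch set of one model and makes it a new branch set. We cap each model at $j$ branch sets. Once a model is full, every such vertex receives one extra color, which we call \emph{open}. These vertices may induce any graph, but they are dominated by the model.

The difficulty is that a branch set may later lose contact with $C$. Vertices colored after that moment need not be dominated by the same model as the earlier ones, so the open color can no longer be used freely. We therefore merge the open vertices with the lost branch set, which dominates them and so makes them connected. The union becomes a branch set, and the color of the lost branch set becomes the new open color.

For Theorem~\ref{t:asym}, we can afford only one model. We repeatedly take a minimal connected set $T\subseteq C$ adjacent to all branch sets. One branch set is adjacent to just one vertex $x$ of $T$. We give its color to $T\setminus\{x\}$, and we give $x$ one of a few auxiliary colors. A complete model in an auxiliary color can then be enlarged, by adding the sets $T$, so that it reaches most of the main branch sets. Again, the main work is to cope with branch sets that lose contact with $C$. We explain this in Section~\ref{sub:overview}.

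\subsection{Outline of Paper}

Section~\ref{s:tools} contains two lemmas on minimal connected sets. We prove Theorem~\ref{t:tech} in Section~\ref{s:two} and Theorem~\ref{t:asym} in Section~\ref{s:one}.

\section{Minimal Connected Sets}\label{s:tools}

Let $C$ be a connected set in a graph $G$, and let $\mc F$ be a family of subsets of $V(G)\setminus C$, each adjacent to $C$. An \emph{$\mc F$-connector in $C$} is an inclusion-minimal connected subset of $C$ that is adjacent to every member of $\mc F$. One always exists. The following facts are standard; compare~\cite{HW18}.

\begin{lem}\label{l:connector}
Let $T$ be an $\mc F$-connector in $C$.
\begin{itemize}
\item[(i)] If $\mc F\ne\emptyset$, then there are $x\in T$ and $F\in\mc F$ such that $x$ is the only vertex of $T$ with a neighbor in $F$.
\item[(ii)] If $s\ge 3$ and $s>|\mc F|$, then $G[T]$ has no $K_s$ minor.
\end{itemize}
\end{lem}
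\begin{proof}
Both parts are clear if $|T|=1$, so let $|T|\ge 2$. If $x$ is not a cutvertex of $G[T]$, then by minimality there is $F_x\in\mc F$ whose only neighbor in $T$ is $x$. Such a vertex $x$ exists, which proves (i). The sets $F_x$ are distinct, so at most $|\mc F|$ vertices of $G[T]$ are not cutvertices.

Suppose that $G[T]$ has a $K_s$ minor. As $s\ge3$, some block $D$ of $G[T]$ has at least $s$ vertices. For $v\in V(D)$, let $T_v$ be the component of $G[T]-E(D)$ containing $v$. These components are distinct. A vertex of $T_v$ at maximum distance from $v$ is not a cutvertex of $G[T]$. Hence $s\le|\mc F|$, which proves (ii).
\end{proof}

The next lemma is due to Norin. We include its proof, following Wood~\cite[Lemma~8]{Wood26}.

\begin{lem}[\cite{Nor26}]\label{l:path}
Let $C$ be a connected set in $G$, and let $\mc A$ and $\mc B$ be families of subsets of $V(G)\setminus C$, each adjacent to $C$. Suppose that for every $v\in C$, some member of $\mc A$ and some member of $\mc B$ contain no neighbor of $v$. Then there are $P\in\mc A$, $Q\in\mc B$ and an induced path $x_0\dots x_\ell$ in $G[C]$ with $\ell\ge1$, on which only $x_0$ has a neighbor in $P$ and only $x_\ell$ has a neighbor in $Q$.
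\end{lem}
\begin{proof}
Let $T$ be an $(\mc A\cup\mc B)$-connector in $C$. By Lemma~\ref{l:connector}(i) and symmetry, we may assume that some $P\in\mc A$ has a unique neighbor $x_0$ in $T$. Choose $Q\in\mc B$ containing no neighbor of $x_0$. A shortest path in $G[T]$ from $x_0$ to $N(Q)$ has the required properties.
\end{proof}

\section{Coloring with Two Models}\label{s:two}

In this section we prove Theorem~\ref{t:tech} by way of a stronger statement suited to induction. Fix a graph $G$ and an integer $j\ge1$. Call a set of vertices \emph{good} if it has at most two vertices or is $j$-dominated in $G$. Note that every subset of a $j$-dominated set is $j$-dominated.

\subsection{Frames}

The following notion records what we need to know about the vertices that are already colored.

\begin{definition}
Let $C\subseteq V(G)$ and let $\Gamma$ be a set of $j+1$ colors. A \emph{$\Gamma$-frame for $C$} consists of an \emph{open} color $o\in\Gamma$ and pairwise disjoint, possibly empty, sets $P_c\subseteq V(G)\setminus C$ for $c\in\Gamma$, such that
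\begin{itemize}
\item the non-empty sets $P_c$ with $c\ne o$ form a complete model, and
\item $P_c$ dominates $P_o$ for every $c\ne o$.
\end{itemize}
We call the members of this model the \emph{branch sets} of the frame.
\end{definition}

The set $P_o$ need not be connected. If it is non-empty, then the frame has exactly $j$ branch sets.

\begin{definition}
Consider such a frame and a coloring of $G[C]$, which may also use colors outside $\Gamma$. Let $Y$ be the union of $P_o$ and all monochromatic components of color $o$ that are adjacent to $P_o$. The coloring \emph{fits} the frame if all of the following hold.
\begin{itemize}
\item[(F1)] For $c\in\Gamma\setminus\{o\}$, no vertex of $C$ with color $c$ has a neighbor in $P_c$.
\item[(F2)] Every monochromatic component with a color in $\Gamma$ is good.
\item[(F3)] If $P_o\ne\emptyset$, then there are pairwise disjoint connected sets $P'_c$, for $c\in\Gamma\setminus\{o\}$, such that $P_c\subseteq P'_c\subseteq (P_c\cup C)\setminus Y$ and $P'_c$ dominates $Y$.
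\end{itemize}
\end{definition}

The sets $P'_c$ in (F3) form a $K_j$ model, so (F3) implies that $Y$ is $j$-dominated when $P_o\neq\emptyset$.

\subsection{Proof of Theorem~\ref{t:tech}}

\begin{lem}\label{l:frames}
Let $\Gamma_1$ and $\Gamma_2$ be disjoint sets of $j+1$ colors, and let $C\subseteq V(G)$. Given a $\Gamma_1$-frame and a $\Gamma_2$-frame for $C$, there is a coloring of $G[C]$ with colors from $\Gamma_1\cup\Gamma_2$ that fits both.
\end{lem}

The sets of one frame are allowed to intersect the sets of the other.

\begin{proof}
We use induction on $|C|$ and, subject to that, on the total number of non-empty sets in the two frames. If $C=\emptyset$, then we take $P'_c=P_c$ in (F3). So let $C\ne\emptyset$. We use the first of the following cases that applies. A frame for $C$ is also a frame for every subset of $C$, and a frame that is not mentioned is left unchanged.

\medskip\noindent\textbf{Case 1: $G[C]$ is disconnected.}
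Apply induction to each component, with the same two frames, and combine the colorings. Conditions (F1) and (F2) are inherited. For (F3), let $P'_c$ be the union of the corresponding sets for the components. This union is connected because each of these sets contains $P_c$. The remaining requirements hold because the components are disjoint and $Y$ is the union of the corresponding sets for the components.

\medskip\noindent\textbf{Case 2: a branch set $P_c$ of one of the frames is not adjacent to $C$.}
Let $o$ be the open color of this frame. If $P_o=\emptyset$, replace $P_c$ by $\emptyset$ and apply induction. The resulting coloring also fits the original frame.

So suppose that $P_o\ne\emptyset$. Define a new frame with open color $c$ by
$$P^*_c:=\emptyset,\qquad P^*_o:=P_o\cup P_c,\qquad P^*_d:=P_d\quad\text{for }d\notin\{c,o\}.$$
The set $P^*_o$ is connected, since $P_c$ is connected and dominates $P_o$. It is adjacent to every other branch set. So this is a frame, and it has one fewer non-empty set.

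Apply induction. We check that the coloring fits the original frame. Condition (F2) is unchanged. Condition (F1) holds for $c$ because $P_c$ is not adjacent to $C$, and it is inherited for the other colors. Finally, (F1) for the new frame shows that no vertex of color $o$ has a neighbor in $P_o$. Hence $Y=P_o$, and (F3) holds with $P'_d=P_d$ for all $d\ne o$.

\medskip\noindent\textbf{Case 3: some $x\in C$ has a neighbor in every branch set of one of the frames.}
This includes the case of a frame with no branch sets. Let $o$ be the open color of the frame.

First suppose that $P_c=\emptyset$ for some $c\ne o$. Then $P_o=\emptyset$. Replace $P_c$ by $\{x\}$, apply induction to $C\setminus\{x\}$, and give $x$ color $c$. By (F1) for the new frame, $\{x\}$ is a monochromatic component. Thus the coloring fits both original frames.

Now suppose that the frame has $j$ branch sets. Replace $P_o$ by $P_o\cup\{x\}$, apply induction to $C\setminus\{x\}$, and give $x$ color $o$. Condition (F1) is inherited. Let $Y$ and $Y^*$ be the sets defined by the original and the new frame, respectively. Then $Y^*$ is the union of $Y$ and the monochromatic component of $G[C]$ containing $x$. By (F3) for the new frame, $Y^*$ is $j$-dominated. So the component containing $x$ is good, and (F2) follows. Since $Y\subseteq Y^*$, the sets $P'_c$ for the new frame also satisfy (F3) for the original one. The conditions for the other frame are unaffected.

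\medskip\noindent\textbf{Case 4: none of the previous cases applies.}
Write $(P_c)_{c\in\Gamma_1}$ and $(Q_d)_{d\in\Gamma_2}$ for the two frames. Their families of branch sets satisfy the hypotheses of Lemma~\ref{l:path}. Hence there are branch sets $P_c$ and $Q_d$ and an induced path $x_0\dots x_\ell$ in $G[C]$, with $\ell\ge1$, on which only $x_0$ has a neighbor in $P_c$ and only $x_\ell$ has a neighbor in $Q_d$. Let $Z:=\{x_0,\dots,x_\ell\}$.

Give $x_i$ color $d$ if $i$ is even and $i<\ell$, and color $c$ otherwise. In particular, $x_0$ has color $d$ and $x_\ell$ has color $c$. So (F1) holds on $Z$ for both frames. The only edge of the path that can be monochromatic is $x_{\ell-1}x_\ell$.

Replace $P_c$ by $P_c\cup Z$ and $Q_d$ by $Q_d\cup Z$. This gives two frames for $C\setminus Z$, and we color $C\setminus Z$ by induction. Condition (F1) for the new frames gives (F1) on $C\setminus Z$ for the original frames. It also shows that every monochromatic component meeting $Z$ lies in $Z$, and so has at most two vertices. This proves (F2). Neither $c$ nor $d$ is open, so the set $Y$ of each frame is unchanged, and (F3) is inherited.
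\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tech}]
Apply Lemma~\ref{l:frames} with $C=V(G)$ and two frames all of whose sets are empty. By (F2), every monochromatic component is good.
\end{proof}

\section{Coloring with One Model}\label{s:one}

In this section we prove Theorem~\ref{t:asym}. We first describe the bookkeeping that the proof requires.

\subsection{Proof Overview}\label{sub:overview}

We keep $k=rm$ main branch sets $P_1,\dots,P_k$, divided into $r$ groups of size $m$. Each vertex $x$ with an auxiliary color comes with a connector $T(x)$, which is adjacent to all main branch sets present when $x$ is colored. The connector is itself added to one of these branch sets. The color of $x$ records the group of that branch set, and we give up this group when we analyze that color.

A main branch set $P_i$ may later be replaced, and its replacement need not be adjacent to $T(x)$. There can be too many such connectors for the replacement to visit them all. Instead it visits just one of them, which links it to the old $P_i$ and so to all the others. We call the resulting connected set a \emph{lineage}.

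A connector spent as a link can no longer be used to enlarge a model in its own color. We therefore provide $r$ auxiliary colors for each group. One of them is active, and we spend only connectors of the inactive colors. When these run out, few vertices of inactive colors remain adjacent to the uncolored component. So one of those colors can be made active at the cost of only $m$ branch sets.

In total we use $rm+r^2$ colors and lower the Hadwiger number by $rm-2m$.

\subsection{Proof of Theorem~\ref{t:asym}}

We prove the following more flexible statement.

\begin{thm}\label{t:param}
Let $r\ge3$, $m\ge1$ and $s\ge r(m+1)$ be integers. Every graph $G$ with no $K_{s+(r-2)m}$ minor has a partition into $r(m+r)$ parts with no $K_s$ minor.
\end{thm}
\begin{proof}
We may assume that $G$ is connected. Let $k:=rm$, and divide the set $[k]$ of \emph{main colors} into sets $I_1,\dots,I_r$ of size $m$. Let $\Gamma_1,\dots,\Gamma_r$ be disjoint sets of $r$ further colors each, called \emph{auxiliary colors}. A \emph{$g$-vertex} is a vertex whose color lies in $\Gamma_g$.

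We color $G$ by a recursive procedure. A call receives a connected set $C$, its \emph{region}, together with a state described below. It colors a connected set $T_C\subseteq C$, its \emph{piece}, and updates the state. It then makes one call for each component of $G[C\setminus T_C]$, giving each its own copy of the updated state. The first region is $V(G)$.

The pieces partition $V(G)$. At a given call, the pieces of its proper ancestors are called \emph{earlier}. If $C'$ is a child region of $C$, then $N(C')\subseteq N(C)\cup T_C$. Hence $N(C)$ is always covered by earlier pieces. Moreover, every edge between distinct pieces joins $T_C$ to $N(C)$ for some region $C$. Each piece will contain at most one vertex with an auxiliary color. We write $T(y)$ for the piece containing a vertex $y$.

The state consists of sets $P_1,\dots,P_k$ and, for each $g\in[r]$,
\begin{itemize}
\item sets $L_{g,i}$ for $i\in[k]\setminus I_g$, called the \emph{$g$-lineages},
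\item an \emph{active} color $a_g\in\Gamma_g$, and
\item a region $R_g\supseteq C$, namely the one at which $a_g$ last became active.
\end{itemize}
Each of the sets $P_i$ and $L_{g,i}$ is a union of earlier pieces, and is either empty or connected. A $g$-vertex is \emph{fresh} if it lies in $N(C)$ and in no $g$-lineage. The piece of a fresh $g$-vertex is then disjoint from all $g$-lineages. We maintain the following invariants at the start of every call.
\begin{itemize}
\item[(I1)] The sets $P_i$ are pairwise disjoint, and any two of them that are adjacent to $C$ are adjacent to each other. Every vertex of $N(C)$ with main color $i$ lies in $P_i$.
\item[(I2)] For each $g$, the $g$-lineages are pairwise disjoint. Each $L_{g,i}$ contains $P_i$, and contains at most one $g$-vertex of $N(C)$.
\item[(I3)] For each $g$ and each fresh $g$-vertex $y$, the piece $T(y)$ is adjacent to every $g$-lineage.
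\item[(I4)] For each $g$, at most $m$ vertices of $N(R_g)$ have color $a_g$, and no $g$-lineage contains a vertex of $R_g$ with color $a_g$.
\end{itemize}
Initially all sets $P_i$ and $L_{g,i}$ are empty, each $a_g$ is arbitrary, and $R_g=V(G)$. Each call performs one of the following two steps.

\medskip\noindent\textbf{Extension step: every $P_i$ is adjacent to $C$.}
Let $T_C$ be a $\{P_1,\dots,P_k\}$-connector in $C$. By Lemma~\ref{l:connector}(i), some $P_i$ has a unique neighbor $x$ in $T_C$. Let $g$ be such that $i\in I_g$. Give $x$ the color $a_g$, and give the other vertices of $T_C$ the color $i$. Add $T_C$ to $P_i$, and add it to $L_{g',i}$ for every $g'\ne g$.

\medskip\noindent\textbf{Replacement step: some $P_i$ is not adjacent to $C$.}
Fix such an $i$. For each of the $r-1$ indices $g$ with $i\notin I_g$, do the following.
\begin{itemize}
\item[(a)] If $L_{g,i}$ contains a $g$-vertex of $N(C)$, call this vertex $y_g$.
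\item[(b)] Otherwise, suppose that there is a fresh $g$-vertex. If all fresh $g$-vertices have color $a_g$, first \emph{switch}: replace $a_g$ by a color in $\Gamma_g\setminus\{a_g\}$ that occurs least often on $N(C)$, and set $R_g:=C$. Whether or not we switched, there is now a fresh $g$-vertex $y_g$ whose color is not active. Add $T(y_g)$ to $L_{g,i}$.
\item[(c)] If neither (a) nor (b) applies, set $L_{g,i}:=\emptyset$ and leave $y_g$ undefined.
\end{itemize}
Let $\mc F$ consist of the sets $P_{i'}$ that are adjacent to $C$ and the singletons $\{y_g\}$ that were defined. Let $T_C$ be an $\mc F$-connector in $C$, and give all its vertices the color $i$. Set $P_i:=T_C$, and add $T_C$ to $L_{g,i}$ for every $g$ with $i\notin I_g$.

\begin{claim}\label{cl:inv}
The updated state is valid and satisfies \textup{(I1)--(I4)} at every child region $C'$ of $C$.
\end{claim}
\begin{proof}
We use throughout that $N(C')\subseteq N(C)\cup T_C$ and that $T_C$ is disjoint from all earlier pieces.

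Consider an extension step. The piece $T_C$ is adjacent to $P_i$, so the enlarged sets are connected. The sets $P_1,\dots,P_k$ were already pairwise adjacent, and the new vertices of color $i$ lie in $P_i$. This gives (I1). The only new vertex with an auxiliary color is the $g$-vertex $x$, and $T_C$ is added to no $g$-lineage. This gives (I2) and (I4). The only possible new fresh vertex is $x$. Its piece is adjacent to every $P_{i'}$ with $i'\notin I_g$, and hence to every $g$-lineage. This gives (I3).

Now consider a replacement step. The old set $P_i$ contains no vertex of $N(C)$, so no vertex of $N(C)$ has color $i$. The new set $P_i$ is adjacent to every other $P_{i'}$ that is adjacent to $C$. This gives (I1). The piece $T_C$ has no vertex with an auxiliary color, so (I2)--(I4) persist for the index $g$ with $i\in I_g$. Fix any other $g$.

In case (a), the lineage $L_{g,i}$ gains only $T_C$, which is adjacent to $y_g\in L_{g,i}$. So it stays connected, and (I2)--(I4) persist.

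In case (b), suppose first that we switch. Before the switch, every $g$-vertex of $N(C)$ with an inactive color lies in a $g$-lineage. By (I2), there are at most $(r-1)m$ such vertices. So the least frequent of the $r-1$ inactive colors occurs at most $m$ times on $N(C)$. Also, no lineage meets $C$ at this moment. Hence (I4) holds after the switch.

Next, whether or not we switched, $T(y_g)$ is disjoint from all $g$-lineages and is adjacent to $L_{g,i}$ by (I3). The piece $T_C$ is adjacent to $y_g$. Thus $L_{g,i}\cup T(y_g)\cup T_C$ is connected and is disjoint from the other $g$-lineages. The only $g$-vertex added to it is $y_g$. Since it had no $g$-vertex of $N(C)$ before, (I2) holds. Since the color of $y_g$ is not active, (I4) holds. No $g$-lineage shrinks and no $g$-vertex becomes fresh, so (I3) holds.

In case (c), there was no fresh $g$-vertex, and emptying $L_{g,i}$ creates none. So (I3) is vacuous. The new lineage is $T_C=P_i$, and (I2) and (I4) follow.
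\end{proof}

\begin{claim}\label{cl:main}
No main color class has a $K_s$ minor.
\end{claim}
\begin{proof}
In either step, a vertex of $T_C$ that receives the main color $i$ has no neighbor in the set $P_i$ held at the start of the call. By (I1), it has no neighbor of color $i$ in $N(C)$. Hence every monochromatic component of a main color lies in a single piece. Every piece is a connector for a family of at most $k+r-2<s$ sets. So the claim follows from Lemma~\ref{l:connector}(ii).
\end{proof}

\begin{claim}\label{cl:aux}
No auxiliary color class has a $K_s$ minor.
\end{claim}
\begin{proof}
Suppose that $\mc M$ is a $K_s$ model all of whose vertices have color $a\in\Gamma_g$. Choose an inclusion-minimal region $C$ that contains a member of $\mc M$, and call this member $B_0$.

Every member of $\mc M$ contained in $C$ meets $T_C$, since otherwise it would lie in a child region. It follows that the call at $C$ performs an extension step, that the vertex $x$ of this step lies in $B_0$, and that $a=a_g$ at this call. Moreover, $B_0$ is the only member of $\mc M$ contained in $C$. From now on we use the state at the start of this call.

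Every other member of $\mc M$ is adjacent to $B_0$, so it meets $C\cup N(C)$. It is connected and is not contained in $C$, so it meets $N(C)$. In the same way, since $B_0\subseteq R_g$, every member of $\mc M$ not contained in $R_g$ meets $N(R_g)$. By (I4), the family
$$\mc M':=\{B\in\mc M: B\subseteq R_g\}$$
therefore has at least $s-m$ members, and these are disjoint from all $g$-lineages.

Let $y_{B_0}:=x$. For every other $B\in\mc M'$, choose $y_B\in B\cap N(C)$; this is a fresh $g$-vertex. For each $B\in\mc M'$, the piece $T(y_B)$ is disjoint from and adjacent to every $g$-lineage. For $B\ne B_0$ this follows from (I3). For $B=B_0$ it holds because $T_C$ is adjacent to every $P_i$.

The only vertex of color $a$ in $T(y_B)$ is $y_B$. Hence the sets $B\cup T(y_B)$, for $B\in\mc M'$, are pairwise disjoint and form a complete model. By (I1) and (I2), the $(r-1)m$ sets $L_{g,i}$ also form a complete model, since every $P_i$ is adjacent to $C$. Each branch set of the first model is disjoint from and adjacent to each branch set of the second. Together they form a complete model with at least
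$$(s-m)+(r-1)m=s+(r-2)m$$
branch sets, a contradiction.
\end{proof}

There are $k+r^2=r(m+r)$ colors. By Claims~\ref{cl:main} and~\ref{cl:aux}, the color classes form the required partition.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{t:asym}]
Let $j:=t-s$. We may assume that $j\ge1$. Set
$$r:=\lceil j^{1/3}\rceil+2\qquad\text{and}\qquad m:=\left\lceil \frac{j}{r-2}\right\rceil.$$
Then $j\le (r-2)m\le j+j^{1/3}$, $m\le j^{2/3}+1$ and $r\le j^{1/3}+3$. Hence
$$r(m+r)=(r-2)m+2m+r^2\le j+3j^{2/3}+7j^{1/3}+11\le j+21j^{2/3}.$$
By hypothesis, $s-j=2s-t\ge 22t^{2/3}$, and so $s\ge r(m+r)\ge r(m+1)$. A graph with no $K_t$ minor has no $K_{s+(r-2)m}$ minor. Thus Theorem~\ref{t:param} gives a partition into at most $j+21j^{2/3}$ parts with no $K_s$ minor.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And86} T.~Andreae. On a pursuit game played on graphs for which a minor is excluded. \emph{J. Combin. Theory Ser. B} 41 (1986), 37--47.

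\bibitem{CGH71} G.~Chartrand, D.~Geller and S.~Hedetniemi. Graphs with forbidden subgraphs. \emph{J. Combin. Theory Ser. B} 10 (1971), 12--41.

\bibitem{DOSV00} G.~Ding, B.~Oporowski, D.~P.~Sanders and D.~Vertigan. Surfaces, tree-width, clique-minors, and partitions. \emph{J. Combin. Theory Ser. B} 79 (2000), 221--246.

\bibitem{DEMW23} V.~Dujmovi\'c, L.~Esperet, P.~Morin and D.~R.~Wood. Proof of the Clustered Hadwiger Conjecture. arXiv:2306.06224.

\bibitem{EKKOS15} K.~Edwards, D.~Y.~Kang, J.~Kim, S.~Oum and P.~Seymour. A relative of Hadwiger's conjecture. \emph{SIAM J. Discrete Math.} 29 (2015), 2385--2388.

\bibitem{Gon11} D.~Gon\c{c}alves. On vertex partitions and some minor-monotone graph parameters. \emph{J. Graph Theory} 66 (2011), 49--56.

\bibitem{Had43} H.~Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

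\bibitem{HW18} J.~van den Heuvel and D.~R.~Wood. Improper colourings inspired by Hadwiger's conjecture. \emph{J. London Math. Soc.} 98 (2018), 129--148.

\bibitem{HLS99} H.~van der Holst, L.~Lov\'asz and A.~Schrijver. The Colin de Verdi\`ere graph parameter. In \emph{Graph Theory and Combinatorial Biology}, Bolyai Soc. Math. Stud. 7 (1999), 29--85.

\bibitem{Nor26} S.~Norin. Preprint, arXiv:2612.26943, 2026.

\bibitem{NS26} S.~Norin and R.~Steiner. Preprint proving the linear Hadwiger conjecture, 2026.

\bibitem{OAI26} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{RS98} B.~Reed and P.~Seymour. Fractional colouring and Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 74 (1998), 147--152.

\bibitem{Sey16} P.~Seymour. Hadwiger's conjecture. In \emph{Open Problems in Mathematics}, Springer, 2016, 417--437.

\bibitem{Wood26} D.~R.~Wood. Hadwiger's Conjecture and chordal partitions. arXiv:2612.31855, 2026.

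\bibitem{Woodall90} D.~R.~Woodall. Improper colourings of graphs. In \emph{Graph Colourings}, Pitman Res. Notes Math. Ser. 218, Longman, 1990, 45--63.

\end{thebibliography}

\end{document}
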